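# Pole decomposition and differential transcendence of NNLO BFKL eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the next-to-next-to-leading order (NNLO) singlet BFKL eigenvalue of planar $N=4$ SYM can be restored from functions of one variable. Its most complicated terms were proposed on the assumption that it is a finite sum of products of such functions, and these sums were recently excluded. Starting from the known closed form at odd conformal spin, we prove that the eigenvalue satisfies no nontrivial algebraic or algebraic differential equation of bounded order and degree built from finitely many functions of one variable. The spin may enter the coefficients and the shifts of the arguments in an arbitrary way. The result holds on every infinite set of odd spins, and it excludes Bethe-Salpeter equations of this type with any finite number of channels. It is sharp: it fails on every finite set of odd spins, and it fails if derivatives are replaced by shifts.

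## 1 Introduction

The eigenvalue of the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation [1] depends on the conformal spin $n$ and a continuous parameter $\nu$, which combine into conjugate variables $z$ and $\bar z$. In $N=4$ super Yang-Mills (SYM) theory its first two orders are polynomials in harmonic sums of $z$ and $\bar z$ [2]. At NNLO in the planar limit, Gromov, Levkovich-Maslyuk and Sizov [3] found the eigenvalue at $n=0$. Caron-Huot and Herranen [4] calculated the kernel, and Alfimov, Gromov and Sizov [5] found the spin dependence at $\nu=0$.

Joubat and Prygarin [6] used reflection identities of harmonic sums to fix the most complicated NNLO terms for arbitrary $n$. They assumed that the eigenvalue is a finite sum of products of functions of $z$ and of $\bar z$, as the Bethe-Salpeter approach [2,7] suggests. Their outcome at $n=1$ differed from Ref. [4], and they asked whether functions of one variable are sufficient.

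Two recent papers address this question. Prygarin and Madjuogang Sandeu [8] derived the NNLO eigenvalue at every odd spin, as a sum whose length grows with $n$. Prygarin, Shekh Yusuf and Madjuogang Sandeu [9] deduced that it is not a finite sum of products $f(z)g(\bar z)$. Their obstruction is a Cauchy kernel, which is a rational function of $z$ and $\bar z$. It therefore does not exclude quotients, or even a coefficient $1/n$. It also leaves open harmonic sums of $n$ or $i\nu$, and implicit equations for the eigenvalue.

Our goal is to exclude all these possibilities at once. The only physical input is the closed form of Ref. [8].

Section 2 recalls the known eigenvalue and defines the equations we consider. Section 3 uses a pole decomposition to isolate a new obstruction. Section 4 derives the main result and its consequences, and Section 5 concludes. The technical parts of the proofs are in the Appendix.

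## 2 BFKL eigenvalue and functions of one variable

We normalize the eigenvalue as in Ref. [8],

$$\omega=4a\,(\chi_0+a\chi_1+a^2\chi_2+\dots),\qquad a=\frac{g^2N_c}{16\pi^2},\tag{1}$$

and take odd conformal spin,

$$n=2\mu+1,\qquad z=\mu+i\nu,\qquad \bar z=2\mu-z,\qquad \mu=0,1,2,\dots\tag{2}$$

At each spin $\chi_0,\chi_1,\chi_2$ are meromorphic functions of $z$. We write $\partial$ for $d/dz$ at fixed spin.

The harmonic sums are defined by $S_{b,\alpha}(m)=\sum_{i=1}^m \mathrm{sign}(b)^i\, i^{-|b|}S_\alpha(i)$ and $S_\emptyset=1$. We need two of their continuations from even integers,

$$S_1(z)=\psi(z+1)-\psi(1),\qquad S_{-2}(z)=-\frac{\zeta_2}{2}+\sum_{m\ge0}\frac{(-1)^m}{(z+1+m)^2},$$

in the combinations

$$X_\mu(z)=S_1(z)+S_1(\bar z),\qquad Y_\mu(z)=S_{-2}(z)-S_{-2}(\bar z).\tag{3}$$

These obey

$$X_\mu(z+1)=X_\mu(z)+\frac1{z+1}+\frac1{z-2\mu},\qquad Y_\mu(z+1)=-Y_\mu(z)+\frac1{(z+1)^2}-\frac1{(z-2\mu)^2}.\tag{4}$$

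The first two orders read

$$\chi_0=-X_\mu,\qquad \chi_1=\Phi(z+1)+\Phi(\bar z+1)-2X_\mu\,[S_{-2}(z)+S_{-2}(\bar z)],\tag{5}$$

where $\Phi$ is a combination of harmonic sums. The NNLO terms proposed in Ref. [6] have the same shape. They are proportional to

$$S_1(z)S_{1,-2,1}(\bar z)-2S_{1,1,-2,1}(z)+(z\leftrightarrow\bar z).\tag{6}$$

In Appendix A we quote the closed form of Ref. [8] and rearrange it as

$$\frac{\chi_2}{8}=\varphi(z)+\varphi(\bar z)+G_\mu(z),\qquad G_\mu=T_\mu X_\mu Y_\mu+R_{1,\mu}X_\mu+R_{2,\mu}Y_\mu+R_{3,\mu}.\tag{7}$$

Here $\varphi$ is meromorphic and independent of the spin, the $R_{i,\mu}$ are rational in $z$, and

$$T_\mu(z)=\sum_{q=0}^{2\mu}\frac{S_1(\max(p,q))}{z-q},\qquad p=2\mu-q.\tag{8}$$

The term with $T_\mu$ is the one whose third order pole was used in Ref. [9].

We now specify what it means to restore $\chi_2$ from functions of one variable. Fix integers $L$ and $D$, functions $f_1,\dots,f_r$ meromorphic on $\mathbb C$, and arbitrary complex sequences $\tau_1(n),\dots,\tau_r(n)$. Consider the equations

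$$P_n\Big(\chi_2,\partial\chi_2,\dots,\partial^L\chi_2;\ f_1(z-\tau_1(n)),\dots,f_r(z-\tau_r(n))\Big)=0,\tag{9}$$

where $P_n$ is a polynomial of total degree at most $D$. Its complex coefficients may depend on $n$ in any way.

We call eq. (9) *nontrivial* at spin $n$ if, after the $f_i$ are substituted, it is a nonzero polynomial in its first $L+1$ arguments. If it holds for real $\nu$, it holds for all $z$ by analytic continuation.

The shifts $\tau=0$, $2\mu$ and $\mu$ give arbitrary meromorphic functions of $z$, $\bar z$ and $\nu$. By eq. (5), both $\chi_0$ and $\chi_1$ satisfy equations of this form. The case excluded in Ref. [9] is $\chi_2-\sum_i f_i(z)g_i(\bar z)=0$.

## 3 Pole decomposition of the shifted sum

Let $w_q=S_1(\max(p,q))$. Shifting the summation index in eq. (8) gives

$$T_\mu(z+1)-T_\mu(z)=S_1(2\mu)\left[\frac1{z+1}-\frac1{z-2\mu}\right]+\sum_{q=0}^{2\mu-1}\frac{w_{q+1}-w_q}{z-q}.$$

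The difference $w_{q+1}-w_q$ equals $-1/p$ for $q<\mu$ and $1/(q+1)$ for $q\ge\mu$. We separate the poles with

$$\frac{-1}{p\,(z-q)}=\frac1{z-2\mu}\left[\frac1{z-q}-\frac1p\right],\qquad \frac1{(q+1)(z-q)}=\frac1{z+1}\left[\frac1{z-q}+\frac1{q+1}\right].\tag{10}$$

Summing each half and setting $C_\mu=2S_1(2\mu)-S_1(\mu)$, we obtain

$$T_\mu(z+1)-T_\mu(z)=\frac{S_1(z)-S_1(z-\mu)-C_\mu}{z-2\mu}+\frac{S_1(z-\mu)-S_1(z-2\mu)+C_\mu}{z+1}.\tag{11}$$

It is instructive to compare this with the product $S_1(z)S_1(z-2\mu)$. Up to a rational function, the difference of that product is

$$\frac{S_1(z)}{z+1-2\mu}+\frac{S_1(z-2\mu)}{z+1}.$$

Each term couples a harmonic sum at one end of the interval $[0,2\mu]$ to a pole at the other end, and the two terms have the same sign. In eq. (11) they have opposite signs. This is a discrete version of the fact that a product of logarithms has a symmetric symbol while a dilogarithm does not (see, for example, Ref. [10]).

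The opposite signs force widely separated translates of $G_\mu$ to be independent. To state this, let $\Lambda$ be a free abelian group of finite rank containing linearly independent elements $e_1,\dots,e_M$. Suppose that for each $t=1,2,\dots$ we have an additive map $\gamma\mapsto s_\gamma(t)$ from $\Lambda$ to $\mathbb C$. We call this sequence of maps *separating* if

- the numbers $\mu_j(t)=s_{e_j}(t)$ are non-negative integers;
- for each $\gamma\neq0$ and each integer $m$, one has $s_\gamma(t)\ne m$ for all large $t$.

**Proposition.** *Take a separating sequence and a nonzero complex polynomial $Q$ in finitely many variables $u_{\gamma,j,l}$, where $\gamma\in\Lambda$, $1\le j\le M$ and $l\ge0$. Then for some $t$ the substitution*

$$u_{\gamma,j,l}=\partial^lG_{\mu_j(t)}\big(z-s_\gamma(t)\big)\tag{12}$$

*turns $Q$ into a nonzero function of $z$.*

The proof has two parts. Appendix B shows that the terms with $R_{i,\mu}$ cannot cancel the term with $T_\mu$. Appendix C proves the independence of the translates of $T_\mu$ from eq. (11).

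## 4 Differential transcendence of NNLO eigenvalue

**Theorem.** *For any choice of $L$, $D$, $f_i$, $\tau_i$ and $P_n$, there are only finitely many positive odd spins at which eq. (9) is nontrivial and holds.*

Suppose instead that this happens on an infinite set $\mathcal N$ of odd spins. We will construct a polynomial $Q$ that contradicts the Proposition. The idea is to compare numbers of free values, as in Hilbert's remarks on his thirteenth problem [11].

**Preparing the equation.** Add $\varphi(z)$, $\varphi(\bar z)$ and their first $L$ derivatives to the list of the $f_i$, and denote the new length of the list again by $r$. By eq. (7), $G_\mu$ then satisfies a nontrivial equation of the form (9), with the same $L$ and $D$.

Let $\mathcal V$ be the rational span of $\mu,\tau_1,\dots,\tau_r$, regarded as functions on $\mathcal N$. If a non-constant element of $\mathcal V$ takes some value infinitely often, replace $\mathcal N$ by the spins at which it does so. This lowers the dimension of $\mathcal V$ modulo constants. After finitely many such steps, every non-constant element takes each value finitely often.

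Choose in $\mathcal V$ a complement of the constants that contains $\mu$. By absorbing constant shifts into the $f_i$, we may assume that it contains all the $\tau_i$. Let $\Gamma$ be the group of integer combinations of $\mu$ and the $\tau_i$. It is free abelian of finite positive rank, and each of its nonzero elements takes each value finitely often.

Put $M=2r+1$ and $\Lambda=\Gamma^M$. Let $e_j$ and $\theta_{ij}$ be the elements of $\Lambda$ that have $\mu$ and $\tau_i$, respectively, in slot $j$ and zero elsewhere. Any spins $n_1,\dots,n_M\in\mathcal N$ define an additive map

$$s_\gamma=\sum_{j=1}^M\gamma_j(n_j).\tag{13}$$

The equation at spin $n_j$ and at the point $z-s_\gamma$ involves the variables $u_{\gamma,j,l}$ of eq. (12) with $l\le L$, and the values $f_i(z-s_{\gamma+\theta_{ij}})$.

**Counting the values.** Let $N_P$ be the number of coefficients of a general polynomial of degree at most $D$ in $L+1+r$ variables. Take a cube $W$ in the lattice $\Lambda$ and put $W'=\bigcup_{i,j}(W+\theta_{ij})$. For a sufficiently large cube,

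$$|W'|\le2|W|,\qquad |W|>MN_P.\tag{14}$$

Regard the following as independent complex coordinates:

- the coefficients of $M$ polynomials $P^{(1)},\dots,P^{(M)}$ of degree at most $D$;
- numbers $v_{i,\delta}$ with $1\le i\le r$ and $\delta\in W'$;
- numbers $u_{\gamma,j,l}$ with $\gamma\in W$, $1\le j\le M$ and $0\le l\le L$.

Let $Z$ be the set on which, for every $\gamma\in W$ and every $j$, the polynomial

$$P^{(j)}(\,\cdot\,;v_{1,\gamma+\theta_{1j}},\dots,v_{r,\gamma+\theta_{rj}})$$

is nonzero and vanishes at $(u_{\gamma,j,0},\dots,u_{\gamma,j,L})$. This is a constructible set. For fixed $P^{(j)}$ and $v$, each of the $M|W|$ groups of $L+1$ variables $u$ lies on a hypersurface. Hence

$$\dim Z\le MN_P+2r|W|+LM|W|<(L+1)M|W|.\tag{15}$$

The right-hand side is the number of variables $u$. Therefore some nonzero polynomial $Q(u)$ vanishes on the projection of $Z$ to these variables. This polynomial does not depend on $n_1,\dots,n_M$.

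For any such spins, and for $z$ outside a countable set, the actual coefficients and function values give a point of $Z$. Thus $Q$ vanishes identically under the substitution (12), for every choice of $M$ spins in $\mathcal N$.

**Choosing the spins.** Enumerate the nonzero elements of $\Lambda$. For each $t$, choose $n_1,\dots,n_M$ successively so that, for the first $t$ elements $\gamma$, the number $s_\gamma$ is not an integer of modulus at most $t$.

This is possible because, when choosing $n_j$, we need only consider those $\gamma$ whose last nonzero component is $\gamma_j$. Each of them forbids finitely many values of $n_j$. The resulting sequence of maps (13) is separating. This contradicts the Proposition and proves the Theorem. ∎

We now draw two consequences. Given an infinite set of odd spins, fix a non-principal ultrafilter on it. Consider families of meromorphic germs, one at a chosen point for each spin, and identify two families if they agree on a set in the ultrafilter. They form a differential field.

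Let $\mathcal F$ be the differential subfield generated by all numerical sequences and all families $f(z-\tau(n))$ with $f$ meromorphic on $\mathbb C$. After denominators are cleared, a polynomial differential equation for $\chi_2$ over $\mathcal F$ would be a nontrivial eq. (9) at infinitely many spins. So $\chi_2$ is *differentially transcendental* over $\mathcal F$.

**Corollary 1.** *Start from functions $f(z-\tau(n))$ and numbers depending on $n$. Apply a fixed finite sequence of arithmetic operations, roots of polynomials, exponentials, logarithms, derivatives and indefinite integrals in $\nu$. The result equals $\chi_2$ at no more than finitely many odd spins.*

Otherwise, form $\mathcal F$ on the infinite set of spins where equality holds. Each step gives a differentially algebraic extension, and a tower of such extensions is differentially algebraic [12]. This contradicts the differential transcendence of $\chi_2$. In particular, eq. (6) cannot be completed by terms of this kind, whatever their weight or depth.

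**Corollary 2.** *Consider an equation*

$$\sum_{j,m\ge0}b_{jm}\,\omega^ja^m=0,\tag{16}$$

*in which each $b_{jm}$ is a fixed polynomial in functions $f(z-\tau(n))$ and numbers depending on $n$. Suppose that on an infinite set of odd spins it has a formal solution with meromorphic coefficients that begins as in eq. (1). Then each $b_{jm}$ vanishes identically at all but finitely many of these spins.*

Otherwise, form $\mathcal F$ on an infinite set of spins where some $b_{jm}$ is nonzero. The left side of eq. (16) is then a nonzero element of $\mathcal F[[\omega,a]]$. Divide it by the largest possible power of $a$. By Weierstrass preparation, $\omega(a)$ is a root of a monic polynomial over $\mathcal F[[a]]$. By Puiseux's theorem its coefficients, including $\chi_2$, are algebraic over $\mathcal F$, which is impossible.

Eq. (16) includes the Bethe-Salpeter ansatz of Ref. [7]. It also includes $\det(\omega-a\,\mathcal K(\omega,a))=0$ for any finite matrix $\mathcal K$ whose expansion coefficients are of the stated form, even when the one-loop levels are degenerate.

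The Theorem is sharp in two respects.

1. *It fails on every finite set of odd spins.* Multiplying eq. (7) by $\prod_{q=0}^{2\mu}(z-q)^4$ gives a nontrivial eq. (9) with $L=0$ and degree at most $4n+1$. It uses only $z$ and the values of $\varphi$, $S_1$ and $S_{-2}$ at $z$ and $\bar z$.

2. *It fails if derivatives are replaced by shifts.* Appendix D proves that at every odd spin
$$\sum_{l=0}^{N}p_{l,n}(z)\,G_\mu(z+l)=0,\tag{17}$$
with polynomials $p_{l,n}$ that are not all zero. Both $N$ and their degrees are bounded independently of $n$.

## 5 Conclusions and outlook

We have answered the question of Ref. [6] for a much wider class of representations than the finite sums of Ref. [9]. On any infinite set of odd spins, the NNLO eigenvalue is differentially transcendental over the functions of one variable. This remains so when the spin enters coefficients and shifts arbitrarily. No ansatz of the kind in eq. (9) or eq. (16) can therefore describe arbitrary conformal spin.

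The obstruction is the function $T_\mu(z)$ of weight two, which multiplies the product $X_\mu Y_\mu$ of depth one sums. The dependence on two variables that defeats factorization is thus already present in a term that an ordering by depth treats as simple.

The result concerns odd spins and does not exclude a representation valid at even spins only. Equations (11) and (17) show that difference equations of bounded size do survive at three loops. They are a natural starting point for an ansatz at higher orders.

## APPENDIX

### A. Rearrangement of the closed form

In our variables, eqs. (2.3)–(2.5) of Ref. [8] state that for positive odd $n$

$$\frac{\chi_2}{8}=-\zeta_2\zeta_3-5\zeta_5+\frac{11}{10}\zeta_2^2\chi_0+\zeta(5,z+1)+\zeta(5,\bar z+1)+E+J,\tag{A-1}$$

$$J=\sum_{q=0}^{2\mu}\Big\{(-1)^q\sum_{j=1}^3c_j\mathcal D_j\chi_0+\big[d_1-S_1(\max(p,q))\chi_0\big]\mathcal D_1Y_\mu+d_2\mathcal D_2Y_\mu\Big\},\tag{A-2}$$

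$$E=\sum_{x=z,\bar z}\ \sum_{b=0}^3(-1)^bb!\sum_{m\ge0}(-1)^m\frac{h_b(m)-h_b(m+n)}{(x+1+m)^{b+1}}.\tag{A-3}$$

Here $\mathcal D_jf$ is obtained by subtracting from $f$ its Taylor polynomial of degree $j-1$ at $z=q$ and dividing by $(z-q)^j$. The $c_j$ and $d_j$ are fixed polynomials in harmonic sums of $p$ and $q$. The $h_b(m)$ are fixed polynomials in harmonic sums of $m$, of weight at most four. Their explicit forms, eqs. (2.7) and (2.8) of Ref. [8], are not needed here.

We have $h_b(m)=O(\ln^4m)$ and $h_b(m+1)-h_b(m)=O(m^{-1}\ln^4m)$. Pairing neighboring terms then shows that

$$\mathcal M(x)=\sum_{b=0}^3(-1)^bb!\sum_{m\ge0}\frac{(-1)^mh_b(m)}{(x+m)^{b+1}}$$

converges to a meromorphic function. Since $n$ is odd, shifting $m$ by $n$ in eq. (A-3) gives

$$E=\sum_{x=z,\bar z}\Big[\mathcal M(x+1)+\mathcal M(x-2\mu)-\sum_{b=0}^3(-1)^bb!\sum_{m=0}^{2\mu}\frac{(-1)^mh_b(m)}{(x-2\mu+m)^{b+1}}\Big].\tag{A-4}$$

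Now $z-2\mu=-\bar z$ and $\bar z-2\mu=-z$, so we set

$$\varphi(z)=\zeta(5,z+1)+\mathcal M(z+1)+\mathcal M(-z).$$

With $\chi_0=-X_\mu$, the coefficient of $X_\mu Y_\mu$ in eq. (A-2) is $T_\mu$. All remaining terms are $1$, $X_\mu$ or $Y_\mu$ multiplied by rational functions. These have poles only at $z=0,\dots,2\mu$, of order at most four, and are bounded at infinity. This proves eq. (7).

### B. Isolating the term with $T_\mu$

We use the difference version of Ostrowski's theorem, familiar from the work of Karr and Schneider [13]. Hardouin and Singer [14] use criteria of this type to prove differential transcendence. We include the short proof.

**Lemma.** *Let $\sigma$ be an automorphism of a field $K$ of characteristic zero, with fixed field $k$. Let $F\supset k$ be a subfield with $\sigma F=F$. Suppose that $y_i\in K$ satisfy $\sigma y_i-y_i=b_i\in F$ and are algebraically dependent over $F$. Then $\sum_i c_iy_i\in F$ for some $c_i\in k$, not all zero.*

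Choose a relation $P(y)=0$ with the smallest leading monomial in a graded order and with leading coefficient one. Let $P^\sigma$ be $P$ with $\sigma$ applied to its coefficients. The polynomial $P^\sigma(U+b)-P(U)$ vanishes at $y$ and contains only smaller monomials, so it is zero.

All partial derivatives of $P$ share this invariance. One of them, possibly $P$ itself, has degree exactly one, say $c_0+\sum_i c_iU_i$. Its invariance gives $c_i\in k$ for $i\ge1$ and $c_0+\sum_i c_iy_i\in k$. This proves the Lemma.

If $\sigma z=z+h$ with $h=1$ or $2$, then $z$ is transcendental over $k$. Write $\rho_l(x)=\partial_x^l(1/x)$. For $R\in k(z)$ and $s\in k$, let $\mathrm{Res}_{s,l}R$ be the sum over $m\in h\mathbb Z$ of the coefficients of $\rho_l(z-s-m)$ in the partial fraction expansion of $R$. A shift only relabels these poles, so

$$\mathrm{Res}_{s,l}(\sigma R-R)=0.\tag{B-1}$$

**Independence of $X$ and $Y$.** Let $c$ run over numbers that are distinct modulo $\mathbb Z$. We claim that the functions $\partial^lX_0(z-c)$ and $\partial^lY_0(z-c)$, for all $l\ge0$, are algebraically independent over $\mathbb C(z)$.

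Take $K$ to be the field of meromorphic functions, $h=2$ and $F=k(z)$. By eq. (4),

$$(\sigma-1)X_0=\frac1z+\frac2{z+1}+\frac1{z+2},\qquad(\sigma-1)Y_0=\frac1{z^2}-\frac2{(z+1)^2}+\frac1{(z+2)^2}.$$

By the Lemma, a dependence would give

$$\sum_{c,l}\big[\alpha_{c,l}\,\partial^lX_0(z-c)+\beta_{c,l}\,\partial^lY_0(z-c)\big]\in k(z)$$

with coefficients in $k$, not all zero. Apply $\sigma-1$ and use eq. (B-1) at $s=c$ and at $s=c+1$. With $\beta_{c,-1}=0$, this gives

$$\alpha_{c,l}-\beta_{c,l-1}=0,\qquad \alpha_{c,l}+\beta_{c,l-1}=0.$$

All the coefficients vanish, which proves the claim.

**Reduction to $T_\mu$.** Suppose that $Q$, of degree $d$, vanishes under the substitution (12) for some $t$. Write each shift as $s_\gamma=c+m$ with $m\in\mathbb Z$, using one representative $c$ for each class modulo $\mathbb Z$. Up to added rational functions,

$$X_\mu(z-s_\gamma)=X_0(z-c),\qquad Y_\mu(z-s_\gamma)=(-1)^mY_0(z-c).$$

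By the independence just proved, we may replace every undifferentiated $X_0(z-c)$ and $Y_0(z-c)$ by one indeterminate $\lambda$, leaving their derivatives unchanged. By eq. (7), $u_{\gamma,j,l}$ becomes $\pm\lambda^2\,\partial^lT_{\mu_j}(z-s_\gamma)$ plus terms of lower degree in $\lambda$.

The coefficient of $\lambda^{2d}$ shows that the top homogeneous part of $Q$ vanishes at $\pm\partial^lT_{\mu_j}(z-s_\gamma)$ for some choice of signs. Let $\widetilde Q$ be the product of this homogeneous part over all sign changes of its variables. It is nonzero and independent of $t$. If the Proposition were false, we would have

$$\widetilde Q\Big(\partial^lT_{\mu_j(t)}(z-s_\gamma(t))\Big)=0\qquad\text{for all }t.\tag{B-2}$$

### C. Independence of the translates of $T_\mu$

Fix a non-principal ultrafilter on the indices $t$. Let $K$ be the field of sequences of meromorphic functions, two sequences being identified if they agree on a set in the ultrafilter. Let $\sigma$ act by $z\to z+1$.

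The fixed field $k$ contains all numerical sequences, in particular $s_\gamma$ and $C_{\mu_j}$. Because the sequence of maps is separating, $s_\gamma-s_\delta\notin\mathbb Z$ in $k$ whenever $\gamma\ne\delta$.

For $A=(\gamma,l)$ put

$$\Psi_A=\partial^lS_1(z-s_\gamma),\qquad \mathrm{Res}_A=\mathrm{Res}_{s_\gamma,l}.$$

Then $(\sigma-1)\Psi_A=\rho_l(z+1-s_\gamma)$, so

$$\mathrm{Res}_{A'}\,(\sigma-1)\Psi_A=\delta_{AA'}.\tag{C-1}$$

By the Lemma and eq. (B-1), the $\Psi_A$ are algebraically independent over $k(z)$. Let $F$ be the field they generate over $k(z)$. The derivations $\partial_A=\partial/\partial\Psi_A$ of $F$ commute with $\sigma$, since $\sigma$ changes each $\Psi_A$ by an element of $k(z)$.

Write $T_{\gamma,j,l}=\partial^lT_{\mu_j}(z-s_\gamma)\in K$. Differentiating eq. (11) gives, up to an element of $k(z)$,

$$\begin{aligned}(\sigma-1)T_{\gamma,j,l}=\sum_{i=0}^l\binom li\Big[&(\Psi_{\gamma,i}-\Psi_{\gamma+e_j,i})\,\rho_{l-i}(z-s_{\gamma+2e_j})\\&+(\Psi_{\gamma+e_j,i}-\Psi_{\gamma+2e_j,i})\,\rho_{l-i}(z+1-s_\gamma)\Big].\end{aligned}\tag{C-2}$$

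Assume eq. (B-2). The Lemma then supplies a finite combination

$$H=\sum c_{\gamma,j,l}\,T_{\gamma,j,l}\in F,\qquad c_{\gamma,j,l}\in k,$$

whose coefficients are not all zero. By eq. (C-2),

$$(\sigma-1)H=B_0+\sum_AB_A\Psi_A,\qquad B_0,B_A\in k(z).\tag{C-3}$$

The right side is linear in the $\Psi_A$. Hence $\kappa_{AA'}=\partial_A\partial_{A'}H$ is fixed by $\sigma$ and belongs to $k$.

Every derivation $\partial_{A''}$ annihilates $\partial_AH-\sum_{A'}\kappa_{AA'}\Psi_{A'}$, so this element lies in $k(z)$. Apply $\sigma-1$ to it and use eqs. (B-1), (C-1) and (C-3). The result is $\mathrm{Res}_{A'}B_A=\kappa_{AA'}$. Since $\kappa$ is symmetric,

$$\mathrm{Res}_{A'}B_A=\mathrm{Res}_AB_{A'}.\tag{C-4}$$

Now take $A=(\gamma,l)$ and $A'=(\gamma+2e_j,0)$. In eq. (C-2) for $T_{\gamma',j',l'}$, the lattice label of the pole minus that of $\Psi$ is one of $\pm e_{j'}$ or $\pm2e_{j'}$. The two derivative orders add up to $l'$. Since the $e_j$ are linearly independent, only $T_{\gamma,j,l}$ contributes to either side of eq. (C-4).

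Its first line with $i=l$ and its second line with $i=0$ give

$$\mathrm{Res}_{A'}B_A=c_{\gamma,j,l},\qquad \mathrm{Res}_AB_{A'}=-c_{\gamma,j,l}.$$

Thus every $c_{\gamma,j,l}$ vanishes, a contradiction. Eq. (B-2) is impossible, and the Proposition is proved.

### D. Recurrence of bounded order and degree

We use the standard closure argument for holonomic sums [15]. Consider

$$U(z)=\sum_{q\in I}\frac{\eta^qS_\alpha(q)S_\beta(p)}{(z-q)^j},\qquad \eta=\pm1,\quad 1\le j\le4,\tag{D-1}$$

where $I$ is $\{0,\dots,\mu\}$ or $\{\mu+1,\dots,2\mu\}$, and the total weight of $\alpha$ and $\beta$ is at most $w$.

The Taylor coefficients in eq. (A-2) are combinations of harmonic sums of $p$ and $q$, constants and the sign $(-1)^p=(-1)^q$. The quasi-shuffle relations reduce products of harmonic sums of one argument to linear combinations. So for some $w$ independent of $\mu$, the functions $T_\mu$ and $R_{i,\mu}$ are combinations of $1$ and the sums (D-1), with coefficients independent of $z$.

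In $U(z+1)$, separate the first term and shift $q$ by one in the rest. The defining recursion expresses $S_\alpha(q+1)S_\beta(p-1)$ through terms

$$(\pm1)^q\,S_{\alpha'}(q)S_{\beta'}(p)\,(q+1)^{-i}p^{-i'}$$

of the same total weight.

Apply eq. (10) repeatedly, until each summand contains either no power of $z-q$, or no power of $q+1$ and $p$. In the first case the sum over $q$ is a number. In the second it is a sum (D-1) with its last term missing. Therefore $U(z+1)$ is a combination of $1$ and the sums (D-1). Its coefficients are polynomials of bounded degree in $1/(z+1)$, $1/(z-\mu)$ and $1/(z-2\mu)$.

Multiply $1$ and the sums (D-1) by $1$, $X_\mu$, $Y_\mu$ and $X_\mu Y_\mu$. This gives a list of $N$ functions, with $N$ independent of the spin. By eq. (4) and the preceding paragraph, each of $G_\mu(z),\dots,G_\mu(z+N)$ is a combination of these functions with rational coefficients of bounded degree.

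These $N+1$ coefficient vectors have length $N$, so they are linearly dependent over $\mathbb C(z)$. Cramer's rule gives a dependence with polynomial coefficients of bounded degree, which is eq. (17).
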